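# Exact pathwise relaxation of the integrable heat conduction model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the boundary-driven heat conduction chain of Franceschini, Frassek and Giardinà, whose non-equilibrium steady state is known in closed form. Two copies of the chain driven by the same noise approach each other exponentially fast, and their difference aligns with a random slowest mode. We determine the joint law of the steady state and this mode. The known steady state is its first marginal. We also compute the almost sure relaxation rate of the finite chain as a ratio of two one-dimensional integrals. For spin $1/2$ and $N$ sites it equals $2\pi^2/((N+1)(2N+1))$.

## 1 Introduction

The model of Kipnis, Marchioro and Presutti (KMP) [1] describes heat conduction by random exchanges of energy along a chain coupled to two reservoirs. Franceschini, Frassek and Giardinà [2] studied an integrable relative of it, which arises from the harmonic process of [3]. Their main result is a closed formula for all moments of the non-equilibrium steady state.

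This steady state was later identified as a mixture of products of Gamma distributions with ordered Dirichlet temperatures [4, 5, 6]. Recent work gives its fluctuations [7], asymmetric chains with the same steady state [8], and a multispecies model [9]. Spectral gaps of exchange models are determined in [10] from the action of the generator on polynomials.

In this paper we extend the exact solution from the steady state to the leading correction around it. Almost surely, a solution started from any configuration satisfies

$$y(t)=y^{\rm stat}(t)\pm e^{-\gamma_Nt+o(t)}\,w(t),$$

where $y^{\rm stat}$ is a stationary solution driven by the same noise and $w(t)$ is a random probability vector. The results of [2, 4, 5, 6] give the law of the first term. We find the limiting joint law of $(y^{\rm stat},w)$ and the exact value of $\gamma_N$.

The polynomial duality of [2] does not give these quantities, because $w$ evolves nonlinearly and $\gamma_N$ is a Lyapunov exponent. To our knowledge, neither has been computed before for this model or for KMP.

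**Related ideas.** Writing a stationary law as a marginal of a two-layer weight is an idea we take from the work of Barraquand, Corwin and Yang on polymers in a strip [11]. Integral formulas for those models are given in [12]. Our weight is different and is complex-valued. Its coupling between layers has the form of a Baxter $Q$-operator kernel [13], and its evaluation is a continuous version of the Bailey chain [14]. We also use the one-site structure of the hidden temperature model [6], and the idea of dividing one solution by another, due to De Masi, Ferrari and Gabrielli for KMP [15].

**Paper organization.** Section 2 defines the model and states the results. Section 3 proves the formulas for the limiting laws, and Section 4 evaluates the rate. Appendix A contains the convergence estimates.

## 2 The model and the main result

### 2.1 Model definition

Fix $N\ge2$, a spin $s>0$ and temperatures $T_L,T_R\ge0$. Put

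$$m=2s,\qquad \nu(du)=\frac{(1-u)^{m-1}}{u}\,du\quad\text{on }(0,1).$$

Site $j\in\{1,\dots,N\}$ carries an energy $y_j\ge0$. The dynamics is driven by independent Poisson processes.

- For each $j$ and $k=j\pm1$, site $j$ hands a fraction $u$ of its energy to $k$, with intensity $dt\,\nu(du)$. If $k\in\{0,N+1\}$, this energy is lost.
- Site $1$ receives the amount $T_L\alpha$ with intensity $dt\,e^{-\alpha}d\alpha/\alpha$. Site $N$ receives $T_R\alpha$ in the same way.

This is the process of [2], with $\lambda_L=1/T_L$ and $\lambda_R=1/T_R$. Since $\int u\,\nu(du)<\infty$, the corresponding linear equation has a unique solution, of finite variation.

Take two distinct initial conditions, independent of the noise. The difference of the two solutions is

$$\Delta(t)=M_t\,\Delta(0),$$

where $M_t$ is a random nonnegative matrix that does not depend on $T_L,T_R$.

We write $|v|=\sum_j|v_j|$ and $[v]=v/\sum_jv_j$. A point $w$ of the probability simplex $\Sigma\subset\mathbb R^N$ is described by its partial sums $x_j=w_1+\dots+w_j$, with $x_0=0$ and $x_N=1$. Throughout we assume

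$$(N+1)m>1.\tag{2.1}$$

This holds for all $N\ge2$ if $s>1/6$, and for all large $N$ for any $s$. We do not treat the remaining cases.

### 2.2 The slowest mode

Let $X_1<\dots<X_{N-1}$ be the partial sums of a Dirichlet$(m,\dots,m)$ vector with $N$ components. Using principal branches, define

$$F_\omega(x)=\frac1{(1+\omega^2)^m}\,\mathbb E\prod_{j=1}^{N-1}\Big[(1-i\omega)\,x_j(1-X_j)+(1+i\omega)\,X_j(1-x_j)\Big]^{-m},$$

and $F(x)=\int_{\mathbb R}F_\omega(x)\,d\omega$.

**Theorem 2.1 (Slowest mode).** *The function $F$ is positive almost everywhere, and*

$$\rho(dw)\ \propto\ F(x)\prod_{j=1}^Nw_j^{m-1}\,dx_1\cdots dx_{N-1}\tag{2.2}$$

*defines a probability measure on $\Sigma$. It is the unique stationary law of $[\Delta(t)]$. Almost surely, all components of $\Delta(t)$ have the same sign for large $t$. Moreover $[\Delta(t)]$ converges in law to $\rho$.*

When $T_L=T_R=0$ the steady state of [2] degenerates to the empty chain. In that case $\rho$ is the limiting law of the shape of the cooling energy profile.

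### 2.3 Non-equilibrium steady state

Take the following independent random variables:

- $G_1,\dots,G_N$, Gamma distributed with shape $m$ and scale $1$;
- $(R_0,\dots,R_N)$, with law Dirichlet$(m,\dots,m)$;
- $w$, with law $\rho$ and partial sums $x_j$.

With $\bar x=\sum_{k=0}^NR_kx_k$, set

$$\theta_j=T_L+(T_R-T_L)\sum_{k<j}R_k,\qquad \vartheta_j=\sum_{k<j}R_k(\bar x-x_k).\tag{2.3}$$

**Theorem 2.2 (Joint law).** *As $t\to\infty$, the pair $(y(t),[\Delta(t)])$ converges in law to*

$$\Big((G_j\theta_j)_{j=1}^N,\ \big[(G_j\vartheta_j)_{j=1}^N\big]\Big).$$

**Remark (Recovering the known steady state).** The first marginal is the mixture of [4, 5, 6], whose moments are those found in [2]. The proof below does not use those formulas.

### 2.4 Relaxation rate

With $\psi=\Gamma'/\Gamma$, let

$$B(z)=\frac{\Gamma(z)}{\Gamma(z+m)},\qquad h(z)=\psi'(z)-\psi'(z+m).$$

**Theorem 2.3 (Almost sure rate).** *Almost surely $t^{-1}\log|\Delta(t)|\to-\gamma_N$, where*

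$$\gamma_N=-\frac{\int_{\mathbb R-i}(2z+m-1)\,B(z)^{2N+2}\,h(z)\,e^{2\pi iz}\,dz}{\int_{\mathbb R-i}(2z+m-1)\,B(z)^{2N+2}\,e^{2\pi iz}\,dz}.\tag{2.4}$$

*For $s=1/2$,*

$$\gamma_N=\frac{2\pi^2}{(N+1)(2N+1)}.\tag{2.5}$$

*For fixed $s>0$ and $N\to\infty$,*

$$\gamma_N=\frac{2\pi^2}{(N+1)\big(4s(N+1)-1\big)}\Big(1+O(N^{-3/2})\Big).\tag{2.6}$$

**Remark (Typical and mean relaxation).** The mean $\mathbb E\Delta(t)$ solves a discrete heat equation, with slowest rate $\gamma_N^{\rm av}=s^{-1}\big(1-\cos\frac{\pi}{N+1}\big)$. Hence

$$\frac{\gamma_N}{\gamma_N^{\rm av}}=1+\frac1{4s(N+1)}+O(N^{-3/2}).$$

Typical trajectories therefore relax faster than the mean.

**Remark (Two sites).** For $s=1/2$ and $N=2$, the $\omega$-integral is a residue, and

$$\rho(dx)=-\frac3{\pi^2}\Big(\frac{\log(1-x)}x+\frac{\log x}{1-x}\Big)dx.$$

Formula (3.2) below then gives $\gamma_2=\int(\mathrm{Li}_2(x)+\mathrm{Li}_2(1-x))\,\rho(dx)=\pi^2/6-\pi^2/30$, in agreement with (2.5).

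**Remark (Faster modes).** Taking the determinant of $M_t$ shows that its $N$ decay rates add up to $2N\psi'(m)$. For $s=1/2$ this sum equals $\gamma_N\sum_{k\le N}k^2$. It is natural to conjecture that the $k$-th rate is then $k^2\gamma_N$. This follows for $N=2$; we do not prove it for larger $N$.

## 3 Proofs of the results

We assume $\Delta(0)\ge0$ until Section 3.5, where this restriction is removed.

### 3.1 The normalized process

Write $\Delta_j=p_j-p_{j-1}$ with $p_0\le\dots\le p_N$. Each move of the chain sends one point $p_j$ a fraction $u$ of the way towards a neighbour. The generator is $H=\sum_{j=0}^NH_j$, where

$$H_jf=\sum_{\substack{k=j\pm1\\0\le k\le N}}\int_{p_j}^{p_k}\frac{dp'}{p'-p_j}\Big(\frac{p_k-p'}{p_k-p_j}\Big)^{m-1}\big[f|_{p_j=p'}-f\big].\tag{3.1}$$

On functions of $x_j=(p_j-p_0)/(p_N-p_0)$, this is the generator of $[\Delta(t)]$.

**Lemma 3.1.** *Let $\rho$ be a probability measure on $\Sigma$ with $\int Hf\,d\rho=0$ for all polynomials $f(x)$. Then $\rho$ is the unique stationary law of $[\Delta(t)]$, and $[\Delta(t)]$ converges to it in law. Almost surely $t^{-1}\log|\Delta(t)|\to-\gamma_N$, where*

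$$-\gamma_N=\int H\log(p_N-p_0)\,d\rho=\iint\big[\log(1-uw_1)+\log(1-uw_N)\big]\,\nu(du)\,\rho(dw).\tag{3.2}$$

*Proof.* The operator $H$ maps polynomials to $C(\Sigma)$ and satisfies the positive maximum principle. Echeverría's theorem [16, Theorem 4.9.17] therefore gives a stationary solution of the martingale problem with marginal $\rho$. By [17], this is a weak solution of the Poisson-driven equation for $[\Delta]$. That equation is pathwise unique: jumps with $u\le1/2$ have Lipschitz constant $O(u)$, and the other jumps have finite rate. So $\rho$ is stationary.

All entries of $M_t$ are positive for $t>0$. Indeed, every move occurs in every time interval, and $\int|\log(1-u)|\,\nu(du)<\infty$. Positive matrices strictly contract Hilbert's projective metric [18]. Applying this to the i.i.d. increments of $M_t$, the projective diameter of $M_t\mathbb R_+^N$ tends to zero almost surely. This gives convergence, uniqueness and ergodicity.

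Finally, $\log|\Delta(t)|$ differs from the time integral of the bounded function $H\log(p_N-p_0)$ by a martingale with variance $O(t)$. The ergodic theorem gives (3.2) for a stationary start. Any two nonzero nonnegative solutions are comparable after time $1$, so they have the same exponent. ∎

### 3.2 An invariant complex weight

We now place the points $p_j$ on the unit circle and add a second layer $q_j$. Consider angles $\xi_0<\dots<\xi_N$ and $\eta_0<\dots<\eta_N$, with $\xi_0$ taken modulo $2\pi$. Put

$$p_j=e^{i\xi_j},\qquad q_j=e^{i\eta_j},\qquad\sigma_j=\xi_j+\eta_j,$$

and impose $\sigma_0=0$ and $\sigma_N=2\pi$. In particular $q_0=1/p_0$ and $q_N=1/p_N$. Define $\langle f\rangle=\int f\,W$, where

$$W=\prod_{j=1}^N\big[(p_j-p_{j-1})(q_j-q_{j-1})\big]^{m-1}\prod_{j=1}^{N-1}\frac{dp_j\,dq_j}{(1-p_jq_j)^m}\ \frac{dp_0\,dp_N}{p_0\,p_N}.\tag{3.3}$$

We take $\arg(p_j-p_{j-1})=(\xi_j+\xi_{j-1}+\pi)/2$, likewise for $q$, and the principal branch for $1-p_jq_j$. The integrals in (3.1) are now taken along arcs.

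We use the rotation-invariant test functions

$$f=\exp\Big(-i\sum_{j=1}^{N-1}t_jx_j\Big)\ \ (t_j\ge0),\qquad f=\log\frac{p_N-p_0}{p_0}.\tag{3.4}$$

The exponentials are bounded, because $\arg x_j=(\xi_j-\xi_N)/2\in(-\pi,0)$.

**Proposition 3.2.** *For the functions (3.4), $\langle Hf\rangle=0$.*

*Proof.* We discard jumps through an angle less than $\varepsilon$, exchange integrals, and let $\varepsilon\to0$. Appendix A justifies these steps. Put

$$\Lambda_{j,k}=\log(1-p_jq_k),\qquad D_j=\Lambda_{j,j-1}-\Lambda_{j-1,j}.$$

*Interior points.* Let $0<j<N$. The operator $H_j$ is symmetric for the weight $[(p_j-p_{j-1})(p_{j+1}-p_j)]^{m-1}dp_j$. To see this, let $p$ precede $p'$ on the arc. The jumps $p\to p'$ and $p'\to p$ then have the same flux (weight times rate), namely

$$(p-p_{j-1})^{m-1}(p_{j+1}-p')^{m-1}\frac{dp\,dp'}{p'-p}.$$

Next, for $z\notin(-\infty,-1]$,

$$\int\big[(1+uz)^{-m}-1\big]\,\nu(du)=-\log(1+z).\tag{3.5}$$

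For real $z$, the substitution $v=u(1+z)/(1+uz)$ turns $(1+uz)^{-m}\nu(du)$ into $\nu(dv)$ and multiplies a small cutoff by $1+z$. The general case follows by analyticity.

Move $H_j$ from $f$ onto the factor $(1-p_jq_j)^{-m}$ and apply (3.5), deforming each arc to its chord. This gives

$$\langle H_jf\rangle=\big\langle f\,(2\Lambda_{j,j}-\Lambda_{j-1,j}-\Lambda_{j+1,j})\big\rangle.$$

The same computation in the variable $q_j$, on which $f$ does not depend, gives

$$0=\big\langle f\,(2\Lambda_{j,j}-\Lambda_{j,j-1}-\Lambda_{j,j+1})\big\rangle.$$

Subtracting,

$$\langle H_jf\rangle=\langle f\,(D_j-D_{j+1})\rangle.\tag{3.6}$$

*End points.* When $p_0$ jumps to $p_0'$, the point $q_0$ jumps to $q_0'=1/p_0'$. Since $p_0'/(p_0'-p_0)=q_0/(q_0-q_0')$, the factors of the flux that involve this jump are

$$(p_1-p_0')^{m-1}(q_1-q_0)^{m-1}\,\frac{dp_0'}{p_0'}\,\frac{dq_0}{q_0-q_0'},$$

where $q_0$ runs from $q_0'$ towards $q_1$. This is the weight after the jump, multiplied by the rate (3.1) for a jump of $q_0'$ towards $q_1$.

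It follows that $\langle H_0f\rangle$ is the limit of $\langle f\,(r^q_\varepsilon-r^p_\varepsilon)\rangle$. Here $r^q_\varepsilon$ and $r^p_\varepsilon$ are the truncated total rates at which $q_0$ jumps towards $q_1$ and $p_0$ jumps towards $p_1$.

For $p_0$, the cutoff is at $u=(1-e^{i\varepsilon})/(1-p_1/p_0)$. Hence $r^p_\varepsilon=\Lambda_{1,0}+c_\varepsilon+o(1)$, where $c_\varepsilon$ does not depend on the configuration. Likewise $r^q_\varepsilon=\Lambda_{0,1}+c_\varepsilon+o(1)$. The other end is treated in the same way, and we obtain

$$\langle H_0f\rangle=-\langle fD_1\rangle,\qquad\langle H_Nf\rangle=\langle fD_N\rangle.$$

Adding these to (3.6), the sum telescopes to zero. ∎

### 3.3 Proof of Theorem 2.1

We deform the arcs to chords. By rotation, fix $p_0=1$ and $p_N=\kappa=e^{i\varphi}$, with $0<\varphi<2\pi$. For real ordered $x_j,X_j\in(0,1)$, write

$$p_j=1+\frac{(\kappa-1)\,x_j}{x_j+r(1-x_j)},\qquad q_j=1+\frac{(\bar\kappa-1)\,X_j}{X_j+r'(1-X_j)}.$$

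The arcs correspond to $r=e^{i\varphi/2}$ and $r'=e^{i(\pi-\varphi/2)}$. The chords correspond to $r=r'=1$. For intermediate arguments of $r$ and $r'$, the points stay in the unit disc.

Let $g$ be one of the functions $1$, $H\log(p_N-p_0)$, or $Hf$ with $f$ an exponential in (3.4). As a function of the normalized positions, $g$ is holomorphic as long as $x_1\notin[1,\infty)$ and $x_{N-1}\notin(-\infty,0]$. These conditions hold on all the intermediate paths.

The integral of $gW$ at fixed $\varphi$ is thus holomorphic in $r$ and in $r'$. Multiplying either parameter by a positive number only reparametrizes the path. The integral is therefore constant, and we may set $r=r'=1$.

With $\omega=\cot(\varphi/2)$, we then have

$$1-p_jq_j=\frac2{1+\omega^2}\Big[(1-i\omega)x_j(1-X_j)+(1+i\omega)X_j(1-x_j)\Big].$$

The differences and differentials in (3.3) contribute $|\kappa-1|^{2Nm-2}$ with a constant phase. Also $|\kappa-1|^2=4/(1+\omega^2)$ and $|d\varphi|=2|d\omega|/(1+\omega^2)$. The powers of $1+\omega^2$ add up to $-m$, so

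$$\langle g\rangle=C\int d\omega\int g(x)\,F_\omega(x)\prod_jw_j^{m-1}\,dx,\qquad C\ne0.\tag{3.7}$$

This double integral converges absolutely (Appendix A).

We next show that $F>0$. For fixed $x$ and $X$, the $j$-th bracket is a positive number minus $i\omega(x_j-X_j)$. So the integrand defining $F_\omega$ is a positive multiple of the characteristic function of a real linear combination of independent Gamma variables.

The factor $(1+\omega^2)^{-m}$ contributes a difference of two such variables. The density of the combination is therefore positive and lower semicontinuous. Insert $e^{-\varepsilon\omega^2}$, integrate in $\omega$, and let $\varepsilon\to0$. Fatou's lemma gives $F(x)>0$ for almost every $x$.

Thus (2.2) defines a probability measure $\rho$. By Proposition 3.2 and (3.7), $\int Hf\,d\rho=0$ for the exponentials in (3.4). Differentiating in the $t_j$ at zero gives the same for all polynomials. Lemma 3.1 now applies. ∎

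Proposition 3.2 for the logarithmic test function, together with (3.2) and (3.7), also gives

$$-\gamma_N=\frac{\langle H\log p_0\rangle}{\langle1\rangle}.\tag{3.8}$$

### 3.4 Proof of Theorem 2.2

Let $G(t)$ be the stationary chain with $T_L=T_R=1$. It is reversible, with independent Gamma marginals [2, Theorem 2.1 and Appendix A].

Whenever site $j$ receives an amount $\alpha$ from $k=j\pm1$, record the mark $u=\alpha/G_j$, where $G_j$ is the value just after the jump. In reversed time, this is a jump in which $j$ hands the fraction $u$ to $k$. By reversibility, the marks on $[0,t]$ form independent Poisson processes of intensity $dt\,\nu(du)$, and they are independent of $G(t)$.

Drive $y$, $\Delta$ and $G$ by the same noise, and put $\theta_j=y_j/G_j$ and $\vartheta_j=\Delta_j/G_j$. Both vectors change only at the marks, by the rule

$$\theta_j\to(1-u)\theta_j+u\theta_k.\tag{3.9}$$

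The boundary values at $0$ and $N+1$ are $T_L,T_R$ for $\theta$, and $0,0$ for $\vartheta$. Choose $\theta(0)$ and $\vartheta(0)$ independent of the process $G$. Then $(\theta(t),\vartheta(t))$ is independent of $G(t)$.

Under (3.9), the $N+1$ increments of a solution evolve as the energies of a closed chain on $\{0,\dots,N\}$. Let $R(t)$ be this closed chain, started from its reversible law Dirichlet$(m,\dots,m)$. Then $\theta(t)=T_L+(T_R-T_L)\sum_{k<j}R_k(t)$ is a solution of (3.9).

We now repeat the time-reversal argument for $R$. The ratios

$$p_k=\frac{\vartheta_k-\vartheta_{k+1}}{R_k},\qquad k=0,\dots,N,$$

evolve with generator $H$, driven by marks that are independent of $R(t)$. The boundary values of $\vartheta$ impose $\sum_kR_kp_k=0$.

Choose $\vartheta(0)$ so that $p_k(0)-p_{k-1}(0)=1$ for all $k$. The normalized differences $w(t)$ of the $p_k(t)$ are then independent of $R(t)$. By Theorem 2.1, they converge in law to $\rho$. The constraint gives $p_k=(p_N-p_0)(x_k-\bar x)$, so $\vartheta(t)$ is proportional to the vector in (2.3).

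This proves the theorem for these initial data. By Lemma 3.1, $M_t\to0$ and the directions of all nonnegative solutions merge. The limit is therefore the same for all $y(0)$ and all nonzero $\Delta(0)\ge0$. ∎

### 3.5 General initial data

The cones $M_t^{\mathsf T}\mathbb R_+^N$ are nested. By the contraction used in Lemma 3.1, they shrink to a ray spanned by a positive vector $\lambda$. Hence, for every $v\in\mathbb R^N$ and every $j$,

$$\frac{(M_tv)_j}{(M_t\mathbf 1)_j}\longrightarrow\frac{\lambda\cdot v}{\lambda\cdot\mathbf 1}.$$

The transposes of the elementary moves are the moves (3.9) with zero boundary values. So $[\lambda]$ has the law of $[\vartheta]$ in (2.3). Given $R$, the vector $\vartheta$ is an invertible linear function of $w$, and $\rho$ has a density. Consequently $\lambda\cdot\Delta(0)\ne0$ almost surely, and all the conclusions extend to every $\Delta(0)\ne0$.

## 4 Evaluation of the rate

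### 4.1 Reduction to convolutions

Let $*$ denote convolution along the segment $[0,\tau]$, and put

$$K(\tau)=\frac{(1-e^{-\tau})^{m-1}}{\Gamma(m)},\qquad V(\tau)=(1-e^{-\tau})^{-m},\qquad\chi(\tau)=\frac\tau{1-e^{-\tau}}.$$

The Laplace transforms of $K$ and $\chi$ are $B(z)$ and $\psi'(z)$. With $\mathcal Tg=K*K*(Vg)$, define

$$Z_0=\mathcal T^{N-1}(K*K),\qquad Z_1=\mathcal T^{N-1}(K*K*\chi).$$

These functions are holomorphic for $\operatorname{Re}\tau>0$ and continuous up to the segment $(0,2\pi i]$.

Set $a_j=\xi_j-\xi_{j-1}$ and $b_j=\eta_j-\eta_{j-1}$. In (3.3), factor $p_j$ out of $p_j-p_{j-1}$, $q_j$ out of $q_j-q_{j-1}$, and $p_jq_j$ out of $1-p_jq_j$. The powers of $p_jq_j$ cancel, and the density of $W$ in the angles is a constant multiple of

$$\prod_{j=1}^NK(ia_j)K(ib_j)\prod_{j=1}^{N-1}V(i\sigma_j).$$

The substitution $p'=p_0e^{\tau'}$ in (3.1) gives $K(ia_1)\,H\log p_0=(K*\chi)(ia_1)$. So (3.8) becomes

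$$-\gamma_N=\frac{Z_1(2\pi i)}{Z_0(2\pi i)},\qquad Z_0(2\pi i)\neq0.\tag{4.1}$$

### 4.2 Diagonalization

Put $A_0=B^{2N}$ and $A_1=B^{2N}h$. Define

$$\Phi_z(\tau)=e^{-z\tau}\,{}_2F_1(z,z;2z+m;e^{-\tau}).$$

By Gauss's sum, $\Phi_z(0)=\Gamma(m)\Gamma(2z+m)/\Gamma(z+m)^2$.

**Lemma 4.1.** *For $\operatorname{Re}z>0$ and $r=0,1$,*

$$\int_0^\infty Z_r\,V\Phi_z\,d\tau=A_r(z)\,\Phi_z(0).$$

*Proof.* By analyticity we may take $z>0$, so that all series below have positive terms. Euler's transformation gives

$$V\Phi_z=e^{-z\tau}\,{}_2F_1(z+m,z+m;2z+m;e^{-\tau}).$$

Since $(z+m)_nB(z+n)=(z)_nB(z)$, termwise integration yields

$$\int_0^\infty(K*K*g)\,V\Phi_z\,d\tau=B(z)^2\int_0^\infty g\,\Phi_z\,d\tau.$$

Apply this $N$ times. For $r=0$ we end with a point mass at $0$, which gives $\Phi_z(0)$. For $r=1$ we end with

$$\int_0^\infty\chi\,\Phi_z\,d\tau=\sum_{n\ge0}\frac{(z)_n^2}{n!\,(2z+m)_n}\,\psi'(z+n)=h(z)\,\Phi_z(0).$$

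The last equality follows by applying $\partial_a^2-\partial_a\partial_b$, at $a=b=z$ and $c=2z+m$, to Gauss's sum

$$\sum_{n\ge0}\frac{\Gamma(a+n)\Gamma(b+n)}{n!\,\Gamma(c+n)}=\frac{\Gamma(a)\Gamma(b)\Gamma(c-a-b)}{\Gamma(c-a)\Gamma(c-b)}.\qquad∎$$

**Lemma 4.2.** *For $r=0,1$,*

$$Z_r(2\pi i)=\frac{\Gamma(m)^2e^{-i\pi m}}{4\pi^2}\int_{\mathbb R-i}(2z+m-1)\,B(z)^2A_r(z)\,e^{2\pi iz}\,dz.$$

*Proof.* Both sides are continuous in $m$ under (2.1), so we may assume $m\notin\mathbb Z$. We drop the index $r$ and write $z'=1-m-z$.

*Step 1: a residue expansion.* Laplace transforms satisfy

$$\widehat{\mathcal Tg}(z)=B(z)^2\sum_{n\ge0}\frac{(m)_n}{n!}\,\hat g(z+n).$$

By induction, $\hat Z$ is meromorphic with poles only at $0,-1,-2,\dots$. It is $O(|z|^{-2m})$ at infinity in the sector $|\arg z|\le3\pi/4$, and it grows at most polynomially elsewhere, away from the poles. Closing the inversion contour to the left gives

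$$Z(\tau)=\sum_{l\ge0}\operatorname*{Res}_{z=-l}\hat Z(z)\,e^{z\tau},\qquad\operatorname{Re}\tau>0.\tag{4.2}$$

*Step 2: the residues.* Define

$$\tilde\Phi_z(\tau)=e^{(1-m)\tau}\Phi_{z'}(\tau)=\sum_{n\ge0}d_n(z)\,e^{(z-n)\tau},\qquad d_n(z)=\frac{(z')_n^2}{n!\,(2z'+m)_n}.$$

Both $\Phi_z$ and $\Phi_{z'}$ solve the hypergeometric equation

$$\frac d{d\tau}\Big((e^\tau-1)^{1-m}\frac{d\Phi}{d\tau}\Big)=z(z+m-1)\,e^{(1-m)\tau}V\Phi.$$

By Lagrange's identity, for $n\ne0$ and generic $z$, the product $V\Phi_z\tilde\Phi_{z+n}$ is the $\tau$-derivative of a Laurent series in $e^{-\tau}$. Its constant term therefore vanishes. For $n=0$ the constant term is $1$. This biorthogonality gives the formal expansion

$$e^{-z\tau}=\sum_{n\ge0}d_n(z+n)\,V\Phi_{z+n}(\tau).$$

Truncate it after $n=l$. The remainder is $O(\tau^{-m})$ at $0$ and $O(e^{-(\operatorname{Re}z+l+1)\tau})$ at infinity. It is holomorphic in $z$ when $2z+m\notin\mathbb Z$. Integrating against $Z$ and using Lemma 4.1, we find that

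$$\hat Z(z)-\sum_{n\le l}d_n(z+n)\,A(z+n)\,\Phi_{z+n}(0)$$

is holomorphic at $z=-l$. Inserting this in (4.2) and rearranging,

$$Z(\tau)=\sum_{l\ge0}\operatorname*{Res}_{z=-l}A(z)\,\Phi_z(0)\,\tilde\Phi_z(\tau).\tag{4.3}$$

To justify the rearrangement, recall that $|\Gamma(a+ib)|\asymp\Gamma(a)$ for $a\ge1$ and $|b|\le1$. For large $l$, on small circles of fixed radius around $-l$, this gives $\sum_n|d_n(z)|\le C|\Phi_{z'}(0)|$. The reflection formula gives

$$\Phi_z(0)\Phi_{z'}(0)=\Gamma(m)^2(2z+m-1)B(z)^2Q(z),\qquad Q(z)=\frac{\sin^2\pi z}{\pi\sin\pi(2z+m-1)}.$$

The $l$-th term of (4.3) is thus absolutely bounded by $Cl^{1-(2N+2)m}$, locally uniformly in $\operatorname{Re}\tau\ge0$. This is summable by (2.1). In particular (4.3) holds at $\tau=2\pi i$, and

$$Z(2\pi i)=\sum_{l\ge0}\operatorname*{Res}_{z=-l}J(z),\qquad J(z)=A(z)\,\Phi_z(0)\Phi_{z'}(0)\,e^{2\pi iz}.$$

*Step 3: summation.* The other poles of $J$ are simple and lie at real points with $2z+m\in\mathbb Z$. At these points $\sin^2\pi z=\sin^2\pi(z+m)$. By the reflection formulas, $B^2$, $h$ and $e^{2\pi iz}$ then take the same values at $z$ and $z'$.

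The function $\Phi_z(0)\Phi_{z'}(0)$ is symmetric under $z\leftrightarrow z'$, so its residues at the two points are opposite. These poles therefore cancel in pairs. Integrating over long rectangles symmetric about $(1-m)/2$ gives

$$Z(2\pi i)=\frac1{2\pi i}\Big(\int_{\mathbb R-i}-\int_{\mathbb R+i}\Big)J(z)\,dz.$$

In $\operatorname{Im}z\ge1$ we have $J=O(|z|^{1-(2N+2)m})$, so the upper integral vanishes. In $\operatorname{Im}z\le-1$ we have

$$Q(z)=\frac{ie^{-i\pi m}}{2\pi}+O(|e^{-2\pi iz}|).$$

The error term contributes zero, by closing the contour downwards. This proves the lemma. ∎

### 4.3 Proof of Theorem 2.3

Lemma 3.1, Section 3.5, (4.1) and Lemma 4.2 give (2.4).

For the remaining statements we use Hankel's formula: for $a>0$ and $p>1$,

$$I(p)=\int_{\mathbb R-ia}\zeta^{-p}e^{2\pi i\zeta}\,d\zeta=\frac{(2\pi)^pe^{i\pi p/2}}{\Gamma(p)}.$$

If $m=1$, then $B=1/z$ and $h=1/z^2$. Hence $\gamma_N=-I(2N+3)/I(2N+1)$, which is (2.5).

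For general $m$, put $\zeta=z+(m-1)/2$ and $p=(2N+2)m-1$. Move the contour to $\operatorname{Im}\zeta=-p/2\pi$. Uniformly on this line, Stirling's formula gives

$$B(z)=\zeta^{-m}\exp\big(c\,\zeta^{-2}+O(N^{-4})\big),\qquad h(z)=m\zeta^{-2}\big(1+O(N^{-2})\big),$$

with $c$ depending only on $m$. It follows that

$$B(z)^{2N+2}=C_N\,\zeta^{-p-1}\big(1+O(N^{-3}+N^{-2}|\operatorname{Re}\zeta|)\big).$$

The line passes through the saddle point of $\zeta^{-p}e^{2\pi i\zeta}$. The modulus of this function has integral $O(|I(p)|)$, and the mean of $|\operatorname{Re}\zeta|$ under it is $O(\sqrt N)$. The same holds with $p+2$ in place of $p$. Therefore

$$\gamma_N=-m\,\frac{I(p+2)}{I(p)}\big(1+O(N^{-3/2})\big)=\frac{4\pi^2m}{p(p+1)}\big(1+O(N^{-3/2})\big),$$

which is (2.6). ∎

## Appendix A Convergence of the integrals

The $2N$ increments $a_j,b_j$ are positive and add up to $2\pi$. Let $\delta$ be the smallest of them, and put $L=1+|\log\delta|$. Set $k(a)=\sin^{m-1}(a/2)$. Define $\bar k=k$ if $m<1$, and $\bar k(a)=a^{m-1}$ if $m\ge1$. Then $|W|\le C\bar W$, where

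$$\bar W=\prod_{j=1}^N\bar k(a_j)\bar k(b_j)\prod_{j=1}^{N-1}\sin^{-m}(\sigma_j/2).$$

**Integrability.** Let $n$ be the first index with $\sigma_n\ge\pi$. Put $\sigma=\sigma_{n-1}$ and $\sigma'=2\pi-\sigma_n$.

By Beta integrals, the steps before $n$ contribute at most $C\sigma^{(n-1)m-1}$, and those after $n$ at most $C\sigma'^{(N-n)m-1}$. If there are no such steps, the contribution is a point mass at $0$.

Step $n$ contributes $(\bar k*\bar k)(2\pi-\sigma-\sigma')$. This is integrable near $\sigma+\sigma'=2\pi$. Near $\sigma+\sigma'=0$ it is $O((\sigma+\sigma')^{\min(0,2m-1)})$, up to a logarithm. Hence $\bar W$ is integrable as soon as

$$(N-1)m+\min(0,2m-1)>0,$$

which follows from (2.1). The inequality is strict, so $\bar W\delta^{-\epsilon}$ is also integrable for small $\epsilon$, locally uniformly in $m$. In particular, all powers of $L$ are harmless.

**Jumps.** A jump through an angle $\beta$ changes the functions (3.4) by at most $C\min(L,\beta\delta^{-2})$. If $\beta<\delta/2$, it changes $(1-p_jq_j)^{-m}$ by a relative amount $O(\beta/\delta)$.

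For a jump across a gap $a$, the flux has modulus

$$C\,|W|\,\frac{k(a-\beta)}{k(a)}\,\frac{d\beta}{\sin(\beta/2)}.$$

Splitting the range at $\beta=a/2$ gives

$$\int_0^a\frac{k(a-\beta)}{\sin(\beta/2)}\min(1,\beta\delta^{-2})\,d\beta\le CL\,\bar k(a).$$

If $\beta\ge\delta/2$, the term containing $(1-p_jq_j)^{-m}$ after the jump is the flux of the opposite jump. Its angle is at least a quarter of the new smallest increment, so it obeys the same bound. The same estimate also bounds $r^q_\varepsilon-r^p_\varepsilon$, uniformly in $\varepsilon$.

All integrands in Proposition 3.2 are thus dominated by $CL^2\bar W$. After rescaling the increments, the same majorant gives the continuity of $Z_r(i\sigma)$ as $\sigma\uparrow2\pi$.

**Deformation.** Fix $\varphi$. Near either end, the two paths of Section 3.3 enter the disc in directions that lie in a sector of opening less than $\pi$. Hence, uniformly over the intermediate paths,

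$$|1-p_jq_j|\ge c\,\min(x_j+X_j,\ 2-x_j-X_j).$$

The resulting majorant is comparable to $\bar W$ at fixed $\varphi$, and so is integrable. The polygon $p_0,\dots,p_N$ stays convex, so the functions $g$ stay bounded. This justifies the deformation, and gives absolute convergence in (3.7) for $|\omega|\le1$.

For $\omega>1$, that is $\varphi<\pi/2$, compute $F_\omega(x)$ with $p$ on the chord and $q$ on the arc. Then

$$|p_j-p_{j-1}|\asymp\varphi w_j,\qquad|1-p_jq_j|\ge c\sin\frac{\varphi x_j+\eta_j}2.$$

The integrand is again bounded by $C\bar W$, now with $a_j=\varphi w_j$. The range $\omega<-1$ follows from $F_{-\omega}=\overline{F_\omega}$.

## References

1. C. Kipnis, C. Marchioro, E. Presutti, *Heat flow in an exactly solvable model*, J. Stat. Phys. 27 (1982).
2. C. Franceschini, R. Frassek, C. Giardinà, *Integrable heat conduction model*, J. Math. Phys. 64 (2023) 043304.
3. R. Frassek, C. Giardinà, J. Kurchan, *Non-compact quantum spin chains as integrable stochastic particle processes*, J. Stat. Phys. 180 (2020).
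4. G. Carinci, C. Franceschini, D. Gabrielli, C. Giardinà, D. Tsagkarogiannis, *Solvable stationary non equilibrium states*, arXiv:2307.02793.
5. G. Carinci, C. Franceschini, R. Frassek, C. Giardinà, F. Redig, *Large deviations and additivity principle for the open harmonic process*, arXiv:2307.14975.
6. C. Giardinà, F. Redig, B. van Tol, *Intertwining and propagation of mixtures for generalized KMP models and harmonic models*, arXiv:2406.01160.
7. F. Redig, B. van Tol, *Ergodic properties of the harmonic process*, arXiv:2604.17469.
8. B. van Tol, *Sitewise generator decomposition and non-equilibrium steady states for generalized zero-range processes*, arXiv:2611.11485.
9. F. Casini, R. Frassek, C. Giardinà, *The boundary-driven multispecies harmonic process*, arXiv:2607.26262.
10. P. Caputo, M. Quattropani, F. Sau, *Aldous' spectral gap phenomena in stochastic exchange models*, arXiv:2609.10450.
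11. G. Barraquand, I. Corwin, Z. Yang, *Stationary measures for integrable polymers on a strip*, arXiv:2306.05983.
12. G. Barraquand, *Integral formulas for two-layer Schur and Whittaker processes*, arXiv:2409.08927.
13. S. É. Derkachov, G. P. Korchemsky, A. N. Manashov, *Baxter Q-operator and separation of variables for the open SL(2,R) spin chain*, arXiv:hep-th/0309144.
14. G. E. Andrews, *Multiple series Rogers–Ramanujan type identities*, Pacific J. Math. 114 (1984).
15. A. De Masi, P. A. Ferrari, D. Gabrielli, *Hidden temperature in the KMP model*, arXiv:2310.01672.
16. S. N. Ethier, T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
17. T. G. Kurtz, *Equivalence of stochastic equations and martingale problems*, in Stochastic Analysis 2010, Springer, 2011.
18. G. Birkhoff, *Extensions of Jentzsch's theorem*, Trans. Amer. Math. Soc. 85 (1957).
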